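# Round-Robin Switch Scheduling: iSLIP Has No Constant Throughput Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the throughput of iSLIP, the standard low-complexity scheduler for an $N\times N$ input-queued switch. When run to convergence, iSLIP finds a maximal matching and is stable at every load below $1/2$. Implementations stop after about $\log_2N$ iterations, and it was not known whether any constant fraction of the capacity is then guaranteed. We show that it is not. With $k$ iterations, there is i.i.d. Bernoulli traffic of load $O(\sqrt{k/N})$ under which the queues tend to infinity from every initial state. A Lyapunov drift argument gives stability at all loads below $k/(N+2k)$, so a constant guarantee holds if and only if $k=\Omega(N)$. For general arrival processes, we show that the worst-case throughput is $\Theta(k/N)$. Finally, we answer a question of McKeown from 1999: under stationary admissible traffic, iSLIP can need $\Omega(N)$ iterations on average to converge.

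## I. INTRODUCTION

An input-queued switch must compute a matching between its inputs and outputs in every time slot. Maximum weight matching is stable at every load below $1$ [2], but it is too slow for hardware. Practical schedulers instead build the matching in a few parallel request–grant–accept iterations. Parallel iterative matching (PIM) [3] resolves conflicts at random. The iSLIP algorithm [1] replaces the random choices by round-robin pointers, and has become the standard design.

The usual justification for these algorithms is that maximal matchings are stable at every load below $1/2$ [4], [5]. This constant cannot be improved for maximal matchings as a class [6]. PIM finds a maximal matching in $O(\log N)$ iterations on average [3]. McKeown [1] reported that iSLIP needed fewer than $\log_2N$ iterations on average for every stationary arrival process he tried, and left a proof open. Since then, iSLIP with $\log_2 N$ iterations has commonly been treated as a maximal matching algorithm; see, for example, [8].

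It is known that iSLIP loses some throughput under non-uniform traffic. Small examples with periodic arrivals trap it in an inefficient mode [9], and recent simulations show a ceiling of about $80\%$ [10]. Other algorithms do match the maximal matching guarantee with a single iteration [7], [8]. To our knowledge, the known losses for iSLIP are all constant factors, and no constant guarantee has been proved for the number of iterations used in practice. In this paper, we determine how many iterations such a guarantee requires.

**TABLE I: Worst-case throughput of iterative algorithms**

| Algorithm | Iterations | Traffic | Throughput | Reference |
|---|---|---|---|---|
| Any maximal matching | to convergence | general | $\ge 1/2$ | [4] |
| QPS | $1$ | Bernoulli | $\ge1/2$ | [8] |
| iSLIP | $1$ | Bernoulli | $\le(\sqrt2+o(1))/\sqrt N$ | Sec. III |
| iSLIP | $k$ | Bernoulli | between $\frac{k}{N+2k}$ and $15\sqrt{k/N}$ | Sec. II, III |
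| iSLIP | $k$ | general | between $\frac{k}{N+2k}$ and $3k/N$ | Sec. II, IV |

### A. Main Contributions

We first show in Section II that iSLIP with $k$ iterations is stable whenever the load is below $k/(N+2k)$.

Our main result is in Section III. We construct Bernoulli traffic of load $O(\sqrt{k/N})$ under which iSLIP is unstable, even when the switch starts empty. With $\log_2N$ iterations, the worst-case throughput is therefore $O(\sqrt{\log N/N})$. The effect is already present in small switches. With one iteration, a $10\times10$ switch can be unstable at any load above $2/5$, and a $55\times55$ switch at any load above $2/11$.

The pointers of iSLIP are designed to move apart. We exhibit a periodic orbit on which they keep gathering into new groups instead. Instability through self-sustaining bursts is familiar from multiclass networks [11], [12]. The group sizes on our orbit form the staircase of Bulgarian solitaire [13], and its timing is that of a juggling pattern [14]. No results from these works are needed.

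In Section IV, we allow general arrivals and show that the lower bound is tight up to a constant factor. In Section V, we answer McKeown's question and compare iSLIP with PIM. Section VI lists what remains open.

## II. MODEL AND PRELIMINARIES

Inputs and outputs are numbered $0,\dots,N-1$. Each pair $(i,j)$ has a virtual output queue (VOQ), whose length in slot $t$ is $q_{ij}(t)$. For a matrix $\mathbf x$, let $R_i(\mathbf x)$, $C_j(\mathbf x)$ and $\Sigma(\mathbf x)$ denote its $i$-th row sum, its $j$-th column sum and the sum of all its entries.

### A. Arrival and Service Process

The schedule $\mathbf s(t)$ is a matching of nonempty VOQs. With arrivals $\mathbf a(t)$, the queues evolve as
$$\mathbf q(t+1)=\mathbf q(t)-\mathbf s(t)+\mathbf a(t).$$

**Assumption 1.** There is a rate matrix $\boldsymbol\lambda$ such that $\frac1t\sum_{u<t}\mathbf a(u)\to\boldsymbol\lambda$ almost surely.

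The *load* $\rho(\boldsymbol\lambda)$ is the largest row or column sum of $\boldsymbol\lambda$. The traffic is *admissible* if its load is below $1$. It is *Bernoulli* if the matrices $\mathbf a(t)$ are i.i.d. and one of the following holds.

(i) The entries $a_{ij}(t)$ are independent Bernoulli variables.

(ii) The inputs are independent, and input $i$ receives at most one packet per slot, which is for output $j$ with probability $\lambda_{ij}$.

All our results on Bernoulli traffic hold in both models.

### B. The iSLIP Algorithm

Each output has a grant pointer and each input has an accept pointer. A slot starts with the empty matching, and then runs $k$ iterations of the following steps [1].

- *Request.* Each unmatched input requests every unmatched output for which it has a packet.
- *Grant.* Each requested output grants the first requesting input in cyclic order, starting at its pointer.
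- *Accept.* Each granted input accepts the first granting output in cyclic order, starting at its pointer. The two are matched.

If a pair is matched in the *first* iteration, each of its two pointers moves to one past the partner, modulo $N$. No other pointer moves. The *state* of the switch consists of the queues and the pointers. Under Bernoulli traffic it is a Markov chain.

An iteration adds at least one pair unless the matching is already maximal. So $k=N$ amounts to running iSLIP to convergence, and we assume $1\le k\le N$.

**Definition 1.** The switch is *rate stable* if $\mathbf q(t)/t\to\mathbf 0$ almost surely. The worst-case throughput $\theta_{\rm gen}(N,k)$ is the supremum of the $\rho\le1$ such that iSLIP is rate stable, from every initial state, for all traffic of load below $\rho$. The same quantity for Bernoulli traffic only is $\theta_{\rm Ber}(N,k)$.

Clearly $\theta_{\rm gen}\le\theta_{\rm Ber}$.

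### C. Lyapunov Drift

Consider the bilinear form
$$\langle\mathbf x,\mathbf y\rangle_k=\sum_iR_i(\mathbf x)R_i(\mathbf y)+\sum_jC_j(\mathbf x)C_j(\mathbf y)+\frac1k\Sigma(\mathbf x)\Sigma(\mathbf y),$$
and the Lyapunov function $V(\mathbf x)=\langle\mathbf x,\mathbf x\rangle_k$. The first two terms are the standard Lyapunov function for maximal matchings [4], [5], [8]. The third accounts for the slots in which iSLIP runs out of iterations.

**Lemma 2.** In every slot,
$$\langle\mathbf q(t),\boldsymbol\lambda-\mathbf s(t)\rangle_k\le-\big(1-(2+N/k)\rho(\boldsymbol\lambda)\big)\,\Sigma(\mathbf q(t)).$$

*Proof.* We have $\langle\mathbf q,\mathbf y\rangle_k=\sum_{ij}q_{ij}\big(R_i(\mathbf y)+C_j(\mathbf y)+\Sigma(\mathbf y)/k\big)$. For $\mathbf y=\boldsymbol\lambda$, the bracket is at most $(2+N/k)\rho(\boldsymbol\lambda)$. The matching $\mathbf s(t)$ is maximal or has at least $k$ pairs. So for $\mathbf y=\mathbf s(t)$, the bracket is at least $1$ whenever $q_{ij}(t)>0$. ∎

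**Theorem 3.** If $\rho(\boldsymbol\lambda)<k/(N+2k)$, then iSLIP is rate stable. Under Bernoulli traffic, the time average of $\mathbb E[\Sigma(\mathbf q(t))]$ is also bounded.

The proof is in Appendix A.

## III. BERNOULLI TRAFFIC

### A. Instability at Vanishing Load

**Theorem 4.** Let $p\ge5$ be prime and let $N\ge kp(p-1)/2$. Let $10/p<\rho<1$; if $k=1$, it suffices that $2/p<\rho<1$. There is Bernoulli traffic of load $\rho$ such that, under iSLIP with $k$ iterations and from every initial state,

(i) $\Sigma(\mathbf q(t))\to\infty$ almost surely, and

(ii) with positive probability, $\Sigma(\mathbf q(t))$ grows linearly in $t$.

Consequently, for all $1\le k\le N$,
$$\frac{k}{N+2k}\le\theta_{\rm Ber}(N,k)\le15\sqrt{k/N}.\tag{1}$$

In particular, $\theta_{\rm Ber}$ stays bounded away from zero if and only if $k=\Omega(N)$.

The idea is to choose a set of VOQs on which the pointers follow a periodic orbit for as long as those VOQs stay nonempty. On this orbit, every port is idle most of the time. Arrival rates slightly above the service rates of the orbit then have low load, and yet they keep the VOQs nonempty. The next three subsections carry this out.

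### B. A Periodic Orbit

Fix an odd prime $p$ and an integer $m\ge1$, and put
$$n=p(p-1)/2,\qquad M=mn,\qquad D=m(p-1)<M.$$
We use the first $M$ inputs and outputs. Any other ports carry no traffic.

Let $g$ be a primitive root modulo $p$. For $r\in\mathbb Z$, let $w_r\in\{1,\dots,p-1\}$ be the residue of $g^r$. Define $z_0=0$ and $z_{r+1}=z_r+w_r$. Then
$$z_{r+p-1}=z_r+n,\qquad (g-1)z_r\equiv w_r-1\pmod p.\tag{2}$$
The second relation follows by induction from $(g-1)w_r\equiv w_{r+1}-w_r$.

*Inputs.* We unroll the cyclic order of the inputs, so that *position* $i\in\mathbb Z$ stands for input $i\bmod M$. *Block* $B$ consists of the positions $mB,\dots,mB+m-1$.

*Outputs.* Outputs are pairs $o=(j,e)$ with $j\in\mathbb Z_n$ and $0\le e<m$. The $m$ outputs with the same $j$ form *group* $j$. We number the outputs in lexicographic order of $(c(j),j,e)$, where $c(j)=(1-g)j\bmod p$. This is well defined because $p$ divides $n$.

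*Routes.* Group $j$ *visits* the blocks $j+z_r$, $r\in\mathbb Z$. The positions in these blocks form the *route* of each of its outputs. Let $G$ be the set of VOQs that join an output to an input on its route.

*Ranks.* If group $j$ visits block $B=j+z_r$, write $w(j,B)=w_r$. This is the distance to the next block it visits. Each block is visited by exactly $p-1$ groups, one for each value of $w$. The *rank* of $(j,e)$ at a position in block $B$ is
$$m\,(w(j,B)-1)+e\in\{0,\dots,D-1\}.$$

*The plan.* For a position $i$ on the route of $o$, the pair $(i,o)$ is *planned* for the slot
$$T(i,o)=i+(\text{rank of }o\text{ at }i).$$
Position $i$, and its input, are *active* in the slots $i,\dots,i+D-1$. In these slots it is planned to serve its $D$ neighbors in order of rank. The *target* of $o$ in slot $t$ is the first position $i$ on its route with $T(i,o)\ge t$. Let $\sigma_t$ be the pointer setting in which each used port points one past its partner in its latest planned pair before slot $t$. The plan and $\sigma_t$ have period $M$.

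For example, take $p=5$, $g=2$ and $m=1$. Output $j\in\mathbb Z_{10}$ has the inputs $j,j+1,j+3,j+7$, and is planned to be served by them in slots $j,j+2,j+6,j+9$. Four of the ten outputs are served in each slot.

**Lemma 5.** The pairs planned for any slot form a matching, and every target is active. Suppose that in slot $t$ the pointers are $\sigma_t$, and that

(a) all VOQs outside $G$ are empty,

(b) all pairs planned for slot $t$ have a packet, and

(c) every output that has a packet has one at its target.

Then the first iteration matches exactly the planned pairs, and the pointers become $\sigma_{t+1}$.

The numbering of the outputs makes the round-robin order at every input agree with the order of ranks. The details are in Appendix B.

### C. Service Rates on the Orbit

Let $\mathbf s^*(t)$ be the matching found after all $k$ iterations when the pointers are $\sigma_t$ and the nonempty VOQs are exactly those in $G$. It has period $M$. Let $\boldsymbol\mu$ be its average over a period. The support of $\boldsymbol\mu$ is $G$, since every pair in $G$ is planned once per period.

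**Lemma 6.** If $k=1$, then $\rho(\boldsymbol\mu)=2/p$. If $p\ge5$ and $m=k$, then $\rho(\boldsymbol\mu)\le10/p$.

Later iterations achieve little because the waiting outputs all grant to about $p$ inputs, one in each of the next few blocks. A block has $m=k$ inputs, so it absorbs their grants until the iterations run out. The proof is in Appendix C.

### D. Reaching the Orbit

**Lemma 7.** Fix any odd prime $p$ and any $m$ and $k$. Let $\eta>0$, and suppose that $\boldsymbol\lambda=(1+\eta)\boldsymbol\mu$ has load below $1$. Under Bernoulli traffic with these rates, the following hold from every initial state.

(i) With positive probability, the schedule eventually coincides with a time shift of $\mathbf s^*$, with the corresponding pointers and all VOQs in $G$ nonempty. On this event, $\mathbf q(t)/t\to\eta\boldsymbol\mu$.

(ii) Almost surely, $\Sigma(\mathbf q(t))\to\infty$.

The proof, in Appendix D, gives a finite sequence of arrivals that sets the pointers and then builds a large backlog without disturbing them.

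*Proof of Theorem 4.* Take $m=k$ and $\boldsymbol\lambda=\rho\,\boldsymbol\mu/\rho(\boldsymbol\mu)$. Lemmas 6 and 7 give (i) and (ii).

The lower bound in (1) is Theorem 3. If $\sqrt{2N/k}<5$, the upper bound exceeds $1$. Otherwise, let $p$ be the largest prime not exceeding $\sqrt{2N/k}$. Then $p\ge5$ and $kp(p-1)/2\le N$. Bertrand's postulate gives $p>\frac12\sqrt{2N/k}$, so $10/p<15\sqrt{k/N}$. ∎

For $k=1$, the bound $2/p$ and the prime number theorem give $\theta_{\rm Ber}(N,1)\le(\sqrt2+o(1))/\sqrt N$. No orbit of this kind does better by more than a factor $\sqrt2+o(1)$.

**Proposition 8.** Let $k=1$. Suppose that a nonempty set of VOQs is always backlogged and all other VOQs are always empty. From any pointer setting, the resulting matrix of service rates has load at least $1/\sqrt N$.

The proof is in Appendix E.

## IV. GENERAL TRAFFIC

Under Bernoulli traffic, the scheduler has to generate the bursts itself. If the arrivals may supply them, the load needed for instability falls to the order of the drift bound.

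**Theorem 9.** For all $1\le k\le N$,
$$\frac{k}{N+2k}\le\theta_{\rm gen}(N,k)\le\frac{3k}{N}.$$
The upper bound already holds for deterministic periodic arrivals.

The construction sends bursts to $k$ inputs at a time. One output then spends all $k$ iterations on rejected grants for almost $N$ slots, while another of its VOQs starves. The proof is in Appendix F.

## V. COMPARISON OF ALGORITHMS

We now run iSLIP to convergence and count the iterations that add at least one pair. The first part of the next theorem answers the question in [1] negatively. The second shows that a linear count can also occur under Bernoulli traffic, in that case in an unstable switch.

**Theorem 10.** Let $N\ge8$.

(i) There is stationary traffic of load at most $3/8$ under which iSLIP has a stationary regime with bounded queues and a mean of at least $\frac78\lfloor N/8\rfloor$ iterations per slot.

(ii) There is admissible Bernoulli traffic under which, from every initial state and with positive probability, the long-run average number of iterations is at least $N/12$.

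The proof is in Appendix G.

PIM behaves very differently. In expectation, each of its iterations resolves at least three quarters of the unresolved requests [3]. After $\lceil\log_2N\rceil+c$ iterations, its matching is therefore maximal with probability at least $1-4^{-c}$. The drift argument of Section II, without the third term of $V$, then gives stability under Bernoulli traffic at all loads below $(1-4^{-c})/2$. So a constant guarantee takes $O(\log N)$ iterations with random choices, and $\Theta(N)$ iterations with round-robin pointers.

## VI. FUTURE WORK

We have not determined the exact order of $\theta_{\rm Ber}(N,k)$ when $k=o(N)$. Proposition 8 supports the order $1/\sqrt N$ for $k=1$, but it does not cover instabilities in which some of the VOQs carrying traffic empty repeatedly.

Our results concern the worst case. The rate matrices are structured and have many zero entries, and we give no useful bound on the time needed to reach the orbit from an empty switch. It would be interesting to know whether the throughput also vanishes for rate matrices with all entries positive, or when the ports are numbered at random.

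## REFERENCES

[1] N. McKeown, "The iSLIP scheduling algorithm for input-queued switches," *IEEE/ACM Trans. Netw.*, vol. 7, no. 2, 1999.

[2] N. McKeown, A. Mekkittikul, V. Anantharam, and J. Walrand, "Achieving 100% throughput in an input-queued switch," *IEEE Trans. Commun.*, vol. 47, no. 8, 1999.

[3] T. E. Anderson, S. S. Owicki, J. B. Saxe, and C. P. Thacker, "High-speed switch scheduling for local-area networks," *ACM Trans. Comput. Syst.*, vol. 11, no. 4, 1993.

[4] J. G. Dai and B. Prabhakar, "The throughput of data switches with and without speedup," in *Proc. IEEE INFOCOM*, 2000.

[5] E. Leonardi, M. Mellia, F. Neri, and M. Ajmone Marsan, "On the stability of input-queued switches with speed-up," *IEEE/ACM Trans. Netw.*, vol. 9, no. 1, 2001.

[6] S. Mneimneh and K.-Y. Siu, "On achieving throughput in an input-queued switch," *IEEE/ACM Trans. Netw.*, vol. 11, no. 5, 2003.

[7] S. Mneimneh, "Matching from the first iteration: An iterative switching algorithm for an input queued switch," *IEEE/ACM Trans. Netw.*, vol. 16, no. 1, 2008.

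[8] L. Gong, J. Xu, L. Liu, and S. T. Maguluri, "QPS-r: A cost-effective iterative switching algorithm for input-queued switches," arXiv:1905.05392.

[9] C.-S. Chang, D.-S. Lee, and Y.-S. Jou, "Load balanced Birkhoff–von Neumann switches, part I: One-stage buffering," *Comput. Commun.*, vol. 25, 2002.

[10] X. Yuan and A. Guo, "From MWM to iSLIP: A linear-algebraic tutorial on input-queued switch scheduling," arXiv:2606.14771, 2026.

[11] A. N. Rybko and A. L. Stolyar, "Ergodicity of stochastic processes describing the operation of open queueing networks," *Probl. Inf. Transm.*, vol. 28, 1992.

[12] M. Bramson, "Instability of FIFO queueing networks with quick service times," *Ann. Appl. Probab.*, vol. 4, no. 3, 1994.

[13] J. Brandt, "Cycles of partitions," *Proc. Amer. Math. Soc.*, vol. 85, 1982.

[14] J. Buhler, D. Eisenbud, R. Graham, and C. Wright, "Juggling drops and descents," *Amer. Math. Monthly*, vol. 101, 1994.

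## APPENDIX

### Appendix A

*Proof of Theorem 3.* Let $\gamma=1-(2+N/k)\rho(\boldsymbol\lambda)>0$. Below, $C$ denotes constants that depend only on $N$.

Put $\mathbf E(t)=\sum_{u<t}(\mathbf a(u)-\boldsymbol\lambda)$, which is $o(t)$ almost surely, and let $\mathbf x(t)=\mathbf q(t)-\mathbf E(t)$. Then $\mathbf x(t+1)=\mathbf x(t)+\boldsymbol\lambda-\mathbf s(t)$. By Lemma 2,
$$V(\mathbf x(t+1))-V(\mathbf x(t))=2\langle\mathbf q(t)-\mathbf E(t),\boldsymbol\lambda-\mathbf s(t)\rangle_k+V(\boldsymbol\lambda-\mathbf s(t))\le C(1+\|\mathbf E(t)\|).$$
Summing gives $V(\mathbf x(t))=o(t^2)$. Since $V(\mathbf x)\ge\Sigma(\mathbf x)^2/k$, we get $\Sigma(\mathbf q(t))=\Sigma(\mathbf x(t))+\Sigma(\mathbf E(t))=o(t)$.

Under Bernoulli traffic, $\mathbf a(t)$ is bounded and independent of the state. So Lemma 2 gives
$$\mathbb E[V(\mathbf q(t+1))-V(\mathbf q(t))]\le-2\gamma\,\mathbb E[\Sigma(\mathbf q(t))]+C.$$
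Summing over $t$ bounds the time average of $\mathbb E[\Sigma(\mathbf q(t))]$. ∎

### Appendix B

*Proof of Lemma 5.* Let $i^-<i$ be consecutive positions on the route of $o=(j,e)$. If they lie in the same block, then $i^-=i-1$ and $T(i,o)=T(i^-,o)+1$. Otherwise $i^-=mB+m-1$ and $i=mB'$, where $B'=B+w(j,B)$. In that case
$$T(i^-,o)=i+e-1,\qquad T(i,o)=i+e+m\,(w(j,B')-1).\tag{3}$$
In both cases,
$$i-1\le T(i^-,o)<T(i,o)\le T(i^-,o)+1+m(p-2).\tag{4}$$

By (4), each output is planned at most once per slot. The same holds for each input, since $D<M$. So the planned pairs form a matching. If $i$ is the target of $o$ in slot $t$, then $i-1\le T(i^-,o)<t\le T(i,o)\le i+D-1$. So $i$ is active.

Next, consider a group $j\equiv B-z_r\pmod n$ that visits block $B$. By (2),
$$c(j)\equiv(1-g)B+w(j,B)-1\pmod p.$$
As $w$ runs through $1,\dots,p-1$, these are distinct consecutive residues. Hence, at every input, the cyclic order of its neighbors is the order of their ranks.

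Now consider slot $t$. The pointer of an output is one past the position that precedes its target. By (a) and (c), every output that has a packet grants its target. So only active inputs receive grants.

Let $i$ be active. The output of rank $t-i$ has target $i$, and grants $i$ by (b). The pointer of $i$ is one past the output of rank $t-i-1$, or of rank $D-1$ if $t=i$. So the output of rank $t-i$ is the first neighbor in cyclic order, and is accepted. Thus exactly the planned pairs are matched, and the pointers become $\sigma_{t+1}$. ∎

### Appendix C

*Proof of Lemma 6.* Each used port is planned $D$ times per period. For $k=1$, this gives $\rho(\boldsymbol\mu)=D/M=2/p$.

Now let $p\ge5$ and $m=k$. Fix a slot $t$, and put $b=\lfloor t/m\rfloor$. By Lemma 5, the first iteration matches the positions in $(t-D,t]$. Consider the window
$$W=\{i:\ t-D<i<m(b+p)\}.$$
It has fewer than $m(2p-1)\le M$ positions, so they represent distinct inputs.

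*Step 1: later iterations.* We claim that in each later iteration, every unmatched output grants the first unmatched position beyond $t$ on its route, that this position lies in $W$, and that each block gains at most one match.

Suppose this holds for the preceding later iterations, of which there are at most $k-2<m$. Then each of the blocks $b+1,\dots,b+p-1$ still has an unmatched position. Every route visits one of these blocks, because $w\le p-1$. An unmatched output searches from its target, which is active, and skips all positions up to $t$ because they are matched. So its grant is as claimed. Routes consist of whole blocks, so all grants into a block go to its first unmatched position. This proves the claim.

A position $i\in W$ with $i>t$ satisfies $i-M+D-1<t$, so its previous active period is over. Its pointer is one past the output of rank $D-1$. It therefore accepts the granting output of smallest rank.

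*Step 2: inputs.* Position $i$ lies in $W$ only when $i-mp<t<i+D$. So each input is matched in at most $m(2p-1)$ slots per period. Its service rate is at most $(2p-1)/n\le10/p$.

*Step 3: outputs in one slot.* Fix $e$. We show that at most $5(p-1)$ outputs with second coordinate $e$ are matched in slot $t$.

The first iteration matches one output of each rank $0,\dots,D-1$. Exactly $p-1$ of these have second coordinate $e$. Blocks $b$ and $b+1$ are each visited by $p-1$ groups, so they add at most $2(p-1)$.

Now let $b+2\le B\le b+p-1$. For a group $j$ that visits $B$, let $B^-$ be the previous block it visits. There are three cases.

- If $B^-\ge b+1$, then $B^-$ always has an unmatched position. So the group never grants into $B$.
- If $B^-=b$, then $w(j,b)=B-b$. There is at most one such group.
- If $B^-\le b-1$, consider any member $(j,e')$. By (3), its last planned slot before block $B^-$ is $mB^-+e'-1<t$. Its first planned slot in $B^-$ is $m(B-1)+e'>t$. So all $m$ members are unmatched after the first iteration. By Step 1, each of them grants into $B$ until it is accepted.

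Among the groups in the third case, take the one with the smallest ranks at $B$. It has $m$ members, and there are only $m-1$ later iterations. So one of its members grants into $B$ in each later iteration, and no other group in the third case is accepted there.

Hence block $B$ matches members of at most two groups. The total count is at most $(p-1)+2(p-1)+2(p-2)<5(p-1)$.

*Step 4: averaging.* The shift $(t,i,j)\mapsto(t+m,i+m,j+1)$ preserves routes, ranks and the plan. Step 1 describes the later iterations in those terms only, so the shift preserves $\mathbf s^*$.

The number of slots per period in which $(j,e)$ is matched therefore equals the number of matches of outputs with second coordinate $e$ during $m$ consecutive slots. By Step 3, this is at most $5m(p-1)$. So the service rate of $(j,e)$ is at most $5(p-1)/n=10/p$. ∎

### Appendix D

*Proof of Lemma 7.* To *deliver* a packet for slot $t$ means that it arrives in slot $t-1$. The load is below $1$, and $\boldsymbol\lambda$ is positive on $G$. So in both Bernoulli models, any finite sequence of deliveries on $G$ with at most one packet per input per slot has positive probability.

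Fix $Q$. We first construct such a sequence that ends with pointers $\sigma_t$ for some $t$, at least $Q$ packets in every VOQ of $G$, and no packets elsewhere.

*Step 1: setting the pointers.* Deliver nothing until the switch is empty. This takes finitely many slots, since a nonempty switch always serves a packet.

From then on, deliver for each slot one *regular* packet to each pair planned for that slot. The nonempty VOQs form a matching, so they are all served in the first iteration, whatever the pointers are. After $M$ slots, the pointers are $\sigma_t$. We keep delivering regular packets throughout Step 2. They use only active inputs.

*Step 2: building the backlog.* We load the outputs one at a time. To load $o=(j,e)$, start at a slot $t_0$ in which $o$ is planned at the first position of a block $B$. For each slot from $t_0$ until the loading ends, deliver an *extra* packet for $o$ to every inactive input on its route.

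While the hypotheses of Lemma 5 hold, the first iteration serves exactly the regular packets, and it matches all active inputs. So a VOQ $(i,o)$ can lose an extra packet only in a slot in which $i$ is inactive, and it has just received one for that slot. Thus its stock of extra packets never decreases during the loading. The stock increases in every slot in which $i$ is inactive and $o$ is planned.

We claim that every full inactive interval of an input on the route contains a slot in which $o$ is planned. Such an interval has $M-D=m(p-1)(p-2)/2$ slots.

- If $p\ge5$, this exceeds $m(p-2)$, and the claim follows from (4).
- If $p=3$, the route consists of the blocks $j$ and $j+1$ modulo $3$. The output is unplanned exactly in the $m$ slots that precede $m(j+2)+e$, modulo $M$. These form the inactive interval of an input in block $j+2$, which is not on the route.

So every VOQ of $o$ in $G$ gains at least one extra packet per period.

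We now check the hypotheses of Lemma 5, by induction on the slot. Conditions (a) and (b) are clear. For (c), there are three kinds of outputs.

- An output not yet loaded has only regular packets, and these are at its target.
- The output $o$ is planned in consecutive slots through block $B$, so it has a regular packet at each of those targets. Every later position $i$ on its route satisfies $i\ge m(B+w(j,B))>t_0$. The inactive interval just before slot $i$ either contains $t_0$ or lies wholly after $t_0$. In both cases it contains a slot, no earlier than $t_0$, in which $o$ is planned. So $(i,o)$ holds an extra packet from slot $i$ on, and $i$ cannot be the target earlier.
- An output loaded earlier loses at most one extra packet per slot. Choose the loading durations in reverse order, each so long that all VOQs of that output in $G$ keep at least $Q$ extra packets to the end.

This completes the construction.

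*Step 3: staying on the orbit.* Suppose the constructed state is reached in slot $t$. Let
$$\mathbf Y(u)=\sum_{v=t}^{u-1}(\mathbf a(v)-\mathbf s^*(v)).$$
By the strong law of large numbers, $\mathbf Y(u)/u\to\eta\boldsymbol\mu$, which is positive on $G$. So $\inf_uY_{io}(u)>-\infty$ almost surely for all $(i,o)\in G$.

The law of these infima depends only on $t\bmod M$. We can therefore choose $Q$ in advance so that they all exceed $-Q$ with probability at least $1/2$. On this event, Lemma 5 and induction show that the VOQs in $G$ never empty and that the schedule is $\mathbf s^*$ forever. This proves (i).

By (i), from any state the chain has a positive probability of visiting that state only finitely often. So every state is transient. Only finitely many states have a total backlog below any given bound, which proves (ii). ∎

### Appendix E

*Proof of Proposition 8.* The pointers are eventually periodic, so the service rates exist. Let $\rho$ be their load, and let $n'\ge1$ be the number of outputs that have a backlogged VOQ.

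View each such output as a token at the input that it grants. In each slot, every occupied input serves one token. That token moves forward around the cycle to its next neighbor, making a full turn if it has only one. Token $j$ thus serves all its VOQs at a common rate $r_j$, which is its rate of turns.

Let $x_i(t)$ be the number of tokens at input $i$. Let $c_i(t)$ be the number of crossings from $i$ to $i+1$ before slot $t$. Then $x_i(t)=x_i(0)+c_{i-1}(t)-c_i(t)$. Considering the cases $x_i(t)>0$ and $x_i(t)=0$ gives
$$c_i(t+1)\ge\min\{c_i(t)+1,\ c_{i-1}(t)+x_i(0)\}.$$

Choose numbers $\phi_i$, $i\in\mathbb Z_N$, with $\phi_i-\phi_{i-1}=x_i(0)-n'/N$. This is possible because the right-hand sides sum to zero. Since $n'\le N$, the quantity $\min_i(c_i(t)-\phi_i)$ increases by at least $n'/N$ in every slot. Also $c_i(t)/t\to\sum_jr_j$. So $\sum_jr_j\ge n'/N$, and some output $j$ has $r_j\ge1/N$.

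Let $d$ be the number of neighbors of this output. Then $dr_j\le\rho$. In every slot, the neighbor that it grants is matched, so $1\le d\rho$. Hence $\rho^2\ge dr_j\rho\ge r_j\ge1/N$. ∎

### Appendix F

*Proof of Theorem 9.* The lower bound is Theorem 3. For the upper bound we may assume $N>3k$. Form $K=\lfloor(N-1)/k\rfloor\ge3$ disjoint *banks* of $k$ consecutive inputs, starting at input $1$. Start with empty queues and all pointers at $0$.

Divide time into rounds of $N+1$ slots, labeled $-1,0,\dots,N-1$. The rounds use the banks in cyclic order. Let $u_0,\dots,u_{k-1}$ be the inputs of the current bank, and make the following deliveries.

- For slot $-1$, deliver two packets to the VOQ $(0,N-1)$.
- For slot $0$, deliver to each $u_h$ one packet for every output $c\ge h$.

Each output has load at most $(k+2)/(N+1)$. Each bank input has load below $1/K\le k/(N-k)$, and input $0$ has load $2/(N+1)$. So the load is at most $3k/N$.

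We show that the following hold at the start of every round. They hold in the first round.

- Only the VOQ $(0,N-1)$ is nonempty.
- All bank inputs have pointer $0$.
- No output points to any of $u_1,\dots,u_{k-1}$.

In slot $-1$, the pair $(0,N-1)$ is matched in the first iteration, and the pointer of output $N-1$ moves to $1$. So every output now meets the bank in the order $u_0,\dots,u_{k-1}$, and output $N-1$ meets input $0$ last.

We claim that at the start of slot $\tau\ge0$, input $u_h$ holds packets exactly for the outputs $c\ge\tau+h$. We also claim that $u_0$ has pointer $\tau$, the other bank inputs have pointer $0$, and the outputs $c\ge\tau$ have not moved their pointers since slot $0$ began.

Suppose this holds, and let $h<k$ and $\tau+h\le N-1$. In iteration $h+1$, the unmatched outputs with packets are those with $c\ge\tau+h$. They all grant $u_h$, which accepts $\tau+h$. Only the pair $(u_0,\tau)$ moves its pointers. This gives the claim for slot $\tau+1$.

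At the end of the round, the bank is empty, $u_0$ has pointer $0$, and all outputs point to $u_0+1$. So the three conditions hold for the next bank.

In slots $0,\dots,N-1$, output $N-1$ is either matched to a bank input or spends all $k$ iterations granting bank inputs. The VOQ $(0,N-1)$ thus receives two packets per round and is served once. It grows linearly. ∎

### Appendix G

*Proof of Theorem 10.* (i) Use the traffic of Appendix F with banks of size $\ell=\lfloor N/8\rfloor$, and omit the packets of the VOQ $(0,N-1)$. The load is at most $3\ell/N\le3/8$.

Run iSLIP to convergence. By the same induction, iteration $h+1$ of slot $\tau$ matches $u_h$ to $\tau+h$ whenever $h<\ell$ and $\tau+h\le N-1$, and no other pairs are matched. So $\ell$ iterations are used in $N-\ell+1$ of the $N+1$ slots of a round. The average is at least $7\ell/8$.

The switch empties in every round, and its state is periodic after the first round. A uniformly random phase makes the arrivals and the state jointly stationary.

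(ii) Use the orbit of Section III with $p=3$ and $m=\lfloor N/3\rfloor$, and run iSLIP to convergence. Modulo $3$, group $j$ visits the blocks $j$ and $j+1$. Output $(j,e)$ is unplanned exactly when $\lfloor(t-e)/m\rfloor\equiv j+1$.

Write $t=mb+h$ with $0\le h<m$. After the first iteration, the unmatched inputs are the positions $t+1,\dots,t+m$. The remaining requests form two disjoint complete bipartite graphs:

- the $h+1$ outputs of group $b-1$ with $e\le h$, and the last $m-1-h$ inputs of block $b$;
- the $m-1-h$ outputs of group $b+1$ with $e>h$, and the first $h+1$ inputs of block $b+1$.

Within each graph, the outputs have the same pointer and the same neighbors, so they all grant the same input. Each iteration therefore adds one pair to each graph until its smaller side is exhausted. The slot uses $1+\min\{h+1,m-1-h\}$ iterations. The average over $h$ is
$$1+\frac{\lfloor m^2/4\rfloor}{m}\ge\frac{m+3}{4}\ge\frac N{12}.$$

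When $h=m-1$, both graphs have no edges. All of block $b+1$ and all of group $b-1$ then stay unmatched. So every used port is idle at least once per period, and $\rho(\boldsymbol\mu)<1$. Choose $\eta>0$ such that $(1+\eta)\boldsymbol\mu$ is admissible, and apply Lemma 7(i). ∎
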